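\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{plain}
\newtheorem*{lemA}{Lemma A}

\def\rl{{\mathbb{R}}}
\def\CC{{\mathbb{C}}}
\def\esp{{\mathbb{E}}}
\def\pb{{\mathbb{P}}}
\def\Ga{\Gamma}
\def\bL{{\bf L}}
\def\M{{\bf M}}
\def\bS{{\bf S}}
\def\W{{\bf W}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\Z{{\bf Z}}
\def\Un{{\bf 1}}
\def\elaw{\stackrel{d}{=}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Extreme distributions and projections of $\ell_q$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Convex order; Cross-polytope; Fr\'echet distribution; $\ell_q$-ball; Mass transport; Orthogonal projection; Positive stable distribution}

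\subjclass[2020]{52A40; 52A21; 52A22; 60E07; 60E15; 60G70}

\begin{abstract}
We show that for every $k$-dimensional subspace $H$ of $\rl^n$, the ratio $\vol(P_HB_q^n)/\vol(B_q^k)$ is non-decreasing in $q\in[1,\infty]$, and increasing unless $H$ is a coordinate subspace. This is the counterpart for projections of the Meyer--Pajor theorem on sections. Barthe and Naor proved it for hyperplanes, and the case of higher codimension was left open. We identify the ratio with the normalized mean volume of the projection of a random cross-polytope with independent Fr\'echet half-axes, and we factorize these half-axes by means of a positive stable variable. The same factorization extends the result to $\ell_q$-sums of arbitrary convex bodies, and in particular to complex $\ell_q$-balls. We also obtain dimension-free stability bounds, a determinantal formula for $q>2$, and a log-convexity property.
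\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $B_q^n$ be the unit ball of $\ell_q^n$ and let $\vol$ denote the Lebesgue measure in the dimension of the set at hand, so that
$$\vol(B_q^n)\;=\;\frac{(2\,\Ga(1+1/q))^n}{\Ga(1+n/q)}\cdot$$
A theorem of Meyer and Pajor \cite{MP} asserts that for every $k$-dimensional subspace $H\subset\rl^n$, the function
$$q\;\mapsto\;\frac{\vol(B_q^n\cap H)}{\vol(B_q^k)}$$
is non-decreasing on $[1,\infty]$. Its value at $q=2$ is one. Hence the coordinate sections are the largest ones for $q\le2$ and the smallest ones for $q\ge2$, the case $q=\infty$ being Vaaler's theorem \cite{V}.

The polar body of a section is a projection, but polarity does not carry over inequalities between volumes. The dual problem is therefore a separate one. Writing $P_H$ for the orthogonal projection onto $H$, it asks whether
\begin{equation}\label{Ratio}
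q\;\mapsto\;R_q(H)\;=\;\frac{\vol(P_HB_q^n)}{\vol(B_q^k)}
\end{equation}
is non-decreasing on $[1,\infty]$. Barthe and Naor \cite{BN} gave a positive answer for $k=n-1$. They wrote $R_q(H)$ as the first absolute moment of a linear combination of independent random variables, and compared these variables in the convex order. Their formula is specific to hyperplanes, and the question was left open in higher codimension. We refer to \cite{NT} for a survey of this circle of problems.

For general $k$, some comparisons between particular values of $q$ are known. The inequality $R_q(H)\ge1$ for $q\ge2$ follows from \cite{MP}, because a projection contains the corresponding section. The inequality $R_q(H)\le R_\infty(H)$ is due to Campi and Gronchi \cite{CG}. The inequality $R_1(H)\le1$, which is the dual form of Vaaler's theorem, was proved by Ivanov \cite{I} for $k\le3$. We understand that the same author has recently obtained it for every $k$, by comparing the simplices of a radial triangulation with the Gaussian measure of their cones. We have not consulted this last work, and we claim no priority for that inequality. We are not aware of a proof of the monotonicity of \eqref{Ratio} for general $k$, nor of the bound $R_q(H)\le1$ for $1<q<2$.

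The case $k=1$ is elementary, but it shows where extreme distributions come in. Let $p$ be the exponent conjugate to $q$, let $\bL$ be a unit exponential variable and set
$$\X_q\;=\;\frac{\bL^{-1/p}}{\Ga(1/q)},\qquad q\in[1,\infty).$$
For $q>1$ this is the Fr\'echet variable with index $p$ and mean one, whereas $\X_1=1$. If $H$ is spanned by a unit vector $a$ and $\X_{q,1},\ldots,\X_{q,n}$ are independent copies of $\X_q$, then max-stability gives
\begin{equation}\label{Line}
R_q(H)\;=\;\|a\|_p\;=\;\esp\Big[\max_{i\le n}|a_i|\,\X_{q,i}\Big].
\end{equation}
The maximum is half the length of the projection onto $H$ of the random cross-polytope with vertices $\pm\X_{q,i}\,e_i$.

We will show that \eqref{Line} has an exact analogue in every dimension. It is convenient to work with an arbitrary family $V=(v_1,\ldots,v_n)$ spanning $\rl^k$, and to set
$$C_q(V)\;=\;\Big\{\sum_{i=1}^nt_iv_i\,:\;t\in B_q^n\Big\},\qquad R_q(V)\;=\;\frac{\vol(C_q(V))}{\vol(B_q^k)}\cdot$$
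The choice $v_i=P_He_i$ gives back \eqref{Ratio}. Two values are explicit:
\begin{equation}\label{R12}
R_1(V)=\frac{k!}{2^k}\,\vol(\conv\{\pm v_1,\ldots,\pm v_n\}),\qquad R_2(V)=\Big(\det\sum_{i=1}^nv_i\otimes v_i\Big)^{1/2}.
\end{equation}
Our first result reduces all finite values of $q$ to $q=1$.

\begin{theo}\label{Rep}
For every $q\in[1,\infty)$ and every family $V$ spanning $\rl^k$, one has
$$R_q(V)\;=\;\esp\big[R_1(\X_{q,1}\,v_1,\ldots,\X_{q,n}\,v_n)\big].$$
\end{theo}

That $B_q^n$ is the Minkowski expectation of the above random cross-polytope is a restatement of \eqref{Line}, and is familiar from Molchanov's geometric theory of max-stable laws \cite{M}. Theorem \ref{Rep} says that the volumes of all $k$-dimensional projections also commute with this expectation, up to a factor depending only on $k$ and $q$. Our second result solves the above problem.

\begin{theo}\label{Mono}
For every family $V$ spanning $\rl^k$, the function $q\mapsto R_q(V)$ is constant on $[1,\infty]$ if $V$ has exactly $k$ non-zero vectors, and it is increasing otherwise. In particular, if $H\subset\rl^n$ is a $k$-dimensional subspace which is not a coordinate subspace, then \eqref{Ratio} is increasing on $[1,\infty]$ and
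$$\vol(P_HB_q^n)\;<\;\vol(B_q^k)\qquad\mbox{for every $q\in[1,2)$.}$$
\end{theo}

The method comes from the paper \cite{BSV} of Boudabsa, Simon and Vallois on fractional extreme distributions. There, Kilbas--Saigo and Le Roy functions are written as expectations involving extreme and stable variables. Optimal bounds, and monotonicity in the index of the Le Roy function, then follow by splitting off an independent factor of mean one and applying Jensen's inequality. We apply this scheme to volumes. The relevant factor is given by the identity $\bL\elaw\bL^\beta\times\Z_\beta^{-\beta}$ of Shanbhag and Sreehari \cite{SS}, where $\Z_\beta$ is a positive $\beta$-stable variable. This identity is a special case of the factorizations of the exponential law in \cite{BSV}. In all such identities in law, the factors are understood to be independent.

The same identity allows one to replace the coordinate segments by convex bodies of any dimension, with no symmetry assumption. For $i=1,\ldots,n$, let $K_i\subset\rl^{m_i}$ be a convex body having the origin as an interior point, with gauge $\|\cdot\|_i$ and support function $h_i$. Set $\gamma_m(q)=\Ga(1+m/q)^{1/m}$ and consider the normalized $\ell_q$-sum
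$$K(q)\;=\;\Big\{(y_1,\ldots,y_n)\in\rl^{m_1}\times\cdots\times\rl^{m_n}\,:\;\big(\gamma_{m_i}(q)\,\|y_i\|_i\big)_{i\le n}\in B_q^n\Big\}.$$

\begin{theo}\label{Sums}
Let $A(y_1,\ldots,y_n)=A_1y_1+\cdots+A_ny_n$ be a linear map onto $\rl^k$. The function
\begin{equation}\label{Block}
q\;\mapsto\;\Ga(1+k/q)\,\vol(A\,K(q))
\end{equation}
is non-decreasing on $[1,\infty]$. It is increasing if each $h_i$ is $\mathcal C^2$ outside the origin and $\sum_{i:\,A_i\neq0}m_i>k$.
\end{theo}

The normalization is the right one, since \eqref{Block} is constant when $A$ is bijective. When $K_i=[-1,1]$ for all $i$, the function \eqref{Block} is $2^kR_q(V)$ with $v_i=A_i1$. When the $K_i$ are discs, one obtains Theorem \ref{Mono} for complex $\ell_q$-balls, see Corollary \ref{Comp}. Results on the sections of $\ell_q$-sums can be found in \cite{MP, B01}.

Section 2 contains the two consequences of the Shanbhag--Sreehari identity that we need, and Section 3 the proofs of the three theorems. In Section 4 we derive from Theorem \ref{Rep} a quantitative form of Theorem \ref{Mono} and two other properties of $R_q$. A change of variable and some facts on stable laws are collected in the Appendix. We do not address the opposite extremal problems, namely the smallest projections for $q<2$ and the largest ones for $q>2$.

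\section{Some factorizations and their consequences}

\subsection{The Fr\'echet case}
The following lemma shows that $\X_q$ increases with $q$ in the convex order.

\begin{lem}\label{Fact}
For $1\le q<q'<\infty$ there exists a positive random variable $\M=\M_{q,q'}$, with mean one and support $[0,\infty)$, such that
$$\X_{q'}\;\elaw\;\X_q\times\M.$$
For $q>1$ one can take $\M=\big(\Ga(1/q)/\Ga(1/q')\big)\,\Z_\beta^{1/p}$ with $\beta=p'/p$, where $p'$ is conjugate to $q'$.
\end{lem}

\begin{proof}
For $q=1$ we take $\M=\X_{q'}$. For $q>1$ we have $\beta\in(0,1)$, and raising \eqref{ShS} to the power $-1/p'$ gives
$$\bL^{-1/p'}\;\elaw\;\bL^{-1/p}\times\Z_\beta^{1/p}.$$
This is the required identity. Since $\X_q$ and $\X_{q'}$ both have mean one, so does $\M$. The support of $\M$ is that of $\Z_\beta$.
\end{proof}

\subsection{The Gamma case}
Fix an integer $m\ge1$. For $q\in[1,\infty)$, let $\bS_q$ be the random variable with density
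$$m\,r^{m-1}\,e^{-(\gamma_m(q)\,r)^q}$$
on $(0,\infty)$, which is a power of a Gamma variable up to scaling. For $q<q'$, let $\tau$ be the increasing diffeomorphism of $(0,\infty)$ such that $\tau(\bS_q)\elaw\bS_{q'}$. Differentiating the equality of the distribution functions gives
\begin{equation}\label{Transp}
\Big(\frac{\tau(r)}{r}\Big)^{m-1}\tau'(r)\;e^{-(\gamma_m(q')\,\tau(r))^{q'}}\;=\;e^{-(\gamma_m(q)\,r)^q},\qquad r>0.
\end{equation}

\begin{lem}\label{Contr}
For every $1\le q<q'<\infty$ and $r>0$, one has
$$0\;<\;\tau'(r)\;<\;\frac{\tau(r)}{r}\;<\;1.$$
\end{lem}

\begin{proof}
Set $\gamma=\gamma_m(q)$, $\gamma'=\gamma_m(q')$ and $\beta=q/q'\in(0,1)$. For $s>-m$, a direct integration gives
$$\esp[\bS_q^s]\;=\;\frac{m}{m+s}\,\gamma^{-(m+s)}\,\Ga\Big(1+\frac{m+s}{q}\Big).$$
By \eqref{Mom}, this implies
$$\frac{\esp[\bS_q^s]}{\esp[\bS_{q'}^s]}\;=\;\esp\Big[\Big(\frac{\gamma'}{\gamma}\,\Z_\beta^{-1/q'}\Big)^{m+s}\Big].$$
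The right-hand side equals one at $s=0$. It is therefore the Mellin transform of a non-degenerate positive variable $\Y$, the size-bias of order $m$ of $(\gamma'/\gamma)\,\Z_\beta^{-1/q'}$. Hence $\bS_q\elaw\bS_{q'}\times\Y$.

Let $f,F$ be the density and the distribution function of $\log\bS_q$, and let $g,G$ be those of $\log\bS_{q'}$. The function $g(x)=m\exp(mx-(\gamma'e^x)^{q'})$ is strictly log-concave. Hence $J=g\circ G^{-1}$, whose derivative is $(g'/g)\circ G^{-1}$, is strictly concave on $(0,1)$. By the factorization and Jensen's inequality,
$$f(x)\;=\;\esp\big[J(G(x-\log\Y))\big]\;<\;J\big(\esp[G(x-\log\Y)]\big)\;=\;J(F(x))$$
for every $x\in\rl$. This means that $G^{-1}\circ F$, which is the map $x\mapsto\log\tau(e^x)$, has its derivative in $(0,1)$. We deduce that $0<\tau'(r)<\tau(r)/r$, and that $\tau(r)/r$ is decreasing. Finally, the distribution functions of $\bS_q$ and $\bS_{q'}$ are both equivalent to $r^m$ at zero, so that $\tau(r)/r\to1$ as $r\to0$.
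\end{proof}

\begin{rem}
The middle step is the classical fact that adding an independent variable to a log-concave one increases it in the dispersive order, see \cite{LT}. We included the argument because we need strict inequalities.
\end{rem}

\section{Proof of the main theorems}

For $I\subset\{1,\ldots,n\}$ with $k$ elements we write $d_I=|\det(v_i,\,i\in I)|$, and all sums over $I$ run over such subsets. For $w\in(0,\infty)^n$ we write $wV=(w_1v_1,\ldots,w_nv_n)$.

\subsection{Proof of Theorem \ref{Rep}}
There is nothing to prove for $q=1$, and we assume $q\in(1,\infty)$. Zero vectors have no effect on either side, so we discard them. We will express both sides in terms of
$$\mathcal J\;=\;\sum_Id_I^2\int_{\rl^k}\,\prod_{i\in I}|\langle u,v_i\rangle|^{p-2}\,\exp\Big\{-\sum_{j=1}^n|\langle u,v_j\rangle|^p\Big\}\,du.$$

We begin with the left-hand side. The function
$$F(x)\;=\;\min\Big\{\sum_{i=1}^n(|t_i|/q)^q\,:\;\sum_{i=1}^nt_iv_i=x\Big\}$$
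is the $q$-th power of the gauge of $q\,C_q(V)$. We apply Lemma A of the Appendix with $K_i=[-1,1]$, $A_it=tv_i$ and $\varphi_i(r)=(r/q)^q$, so that $\rho_i(t)=q\,t^{p-1}$. Since $q(p-1)=p$, the associated map $T$ satisfies
$$F(T(u))\;=\;\sum_{j=1}^n|\langle u,v_j\rangle|^p,\qquad DT(u)\;=\;p\sum_{i=1}^n|\langle u,v_i\rangle|^{p-2}\,v_i\otimes v_i$$
for almost every $u$. By \eqref{Gauge}, Lemma A and the Cauchy--Binet formula,
\begin{equation}\label{Left}
q^k\,\Ga(1+k/q)\,\vol(C_q(V))\;=\;\int_{\rl^k}e^{-F(x)}\,dx\;=\;p^k\mathcal J.
\end{equation}

We now turn to the right-hand side. Let $\W_1,\ldots,\W_n$ be independent copies of the Weibull variable $\bL^{1/p}$, which has survival function $e^{-y^p}$, and consider the random polytope
$$\mathcal P\;=\;\conv\{\pm v_1/\W_1,\ldots,\pm v_n/\W_n\}.$$
For $I$ such that $d_I\neq0$ and $\varepsilon\in\{-1,1\}^I$, let $u_{I,\varepsilon}$ be the solution to
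$$\langle u,v_i\rangle\;=\;\varepsilon_i\W_i,\qquad i\in I.$$
The origin is interior to $\mathcal P$, so each facet lies in one of the hyperplanes $\{\langle u_{I,\varepsilon},\cdot\rangle=1\}$. Conversely, such a hyperplane carries a facet if and only if $|\langle u_{I,\varepsilon},v_j\rangle|\le\W_j$ for all $j\notin I$. For $j\notin I$, the variable $\W_j$ has a density and is independent of $u_{I,\varepsilon}$, so that a.s.\ equality never occurs. Hence a.s.\ each facet is the simplex with vertices $\varepsilon_iv_i/\W_i$, $i\in I$, for exactly one pair $(I,\varepsilon)$. Decomposing $\mathcal P$ into cones over its facets gives
$$k!\,\vol(\mathcal P)\;=\;\sum_{I,\,\varepsilon}\frac{d_I}{\prod_{i\in I}\W_i}\,\prod_{j\notin I}\Un_{\{\W_j>|\langle u_{I,\varepsilon},v_j\rangle|\}}\qquad\mbox{a.s.}$$

We take the expectation, first in the variables $\W_j$, $j\notin I$. The sum over $\varepsilon$ and the expectation in the remaining variables combine into an integral over $y=(\varepsilon_i\W_i)_{i\in I}\in\rl^I$. This yields
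$$k!\,\esp[\vol(\mathcal P)]\;=\;\sum_{I:\,d_I\neq0}d_I\int_{\rl^I}\,\prod_{i\in I}p\,|y_i|^{p-2}e^{-|y_i|^p}\,\prod_{j\notin I}e^{-|\langle u(y),v_j\rangle|^p}\,dy,$$
where $u(y)$ is defined by $\langle u(y),v_i\rangle=y_i$ for $i\in I$. Since $dy=d_I\,du$, the right-hand side equals $p^k\mathcal J$.

Finally, we have $\X_{q,i}\elaw1/(\Ga(1/q)\W_i)$. By \eqref{R12} and \eqref{Left},
$$\esp\big[R_1(\X_{q,1}v_1,\ldots,\X_{q,n}v_n)\big]\;=\;\frac{p^k\mathcal J}{(2\,\Ga(1/q))^k}\;=\;\frac{\Ga(1+k/q)\,\vol(C_q(V))}{(2\,\Ga(1+1/q))^k}\;=\;R_q(V).$$
\qed

\begin{rem}
Summing over candidate facets is the standard way to compute the mean volume of a random polytope. See \cite{KMTT} for isotropic Poisson polytopes with a power-law intensity. The point here is that for Fr\'echet half-axes, this sum coincides term by term with the Cauchy--Binet expansion of the Jacobian in \eqref{Left}.
\end{rem}

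\subsection{Proof of Theorem \ref{Mono}}
We call a polynomial multi-affine if it has degree at most one in each variable.

\begin{lem}\label{Minor}
For every $w\in(0,\infty)^n$ there exists a multi-affine polynomial $Q_w$ with non-negative coefficients such that
$$Q_w(w)=R_1(wV)\qquad\mbox{and}\qquad Q_w(w')\le R_1(w'V)\quad\mbox{for all $w'\in(0,\infty)^n$.}$$
In particular, if $\M_1,\ldots,\M_n$ are independent positive variables with mean one, then
\begin{equation}\label{Jensen}
\esp\big[R_1(w_1\M_1v_1,\ldots,w_n\M_nv_n)\big]\;\ge\;R_1(wV).
\end{equation}
\end{lem}

\begin{proof}
Triangulate the boundary of $\conv\{\pm w_iv_i\}$ without adding new vertices. Each $(k-1)$-simplex has $k$ linearly independent vertices, which can be written $\varepsilon_iw_iv_i$, $i\in I$, for some pair $(I,\varepsilon)$. Let $\mathcal T$ be the collection of these pairs, one for each simplex, and set
$$Q_w(w')\;=\;2^{-k}\sum_{(I,\varepsilon)\in\mathcal T}d_I\prod_{i\in I}w'_i.$$
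For $(I,\varepsilon)\in\mathcal T$, the cones generated by $\{\varepsilon_iv_i,\,i\in I\}$ have disjoint interiors. Hence, for every $w'$, the simplices $\conv\{0,\,\varepsilon_iw'_iv_i,\,i\in I\}$ have disjoint interiors too. They are contained in $\conv\{\pm w'_iv_i\}$, and they fill it when $w'=w$. By \eqref{R12}, this proves the first statement. Since $Q_w$ is multi-affine, we have $\esp[Q_w(w_1\M_1,\ldots,w_n\M_n)]=Q_w(w)$, whence \eqref{Jensen}.
\end{proof}

If $V$ has exactly $k$ non-zero vectors, then $C_q(V)$ is the image of $B_q^k$ under a linear map which does not depend on $q$, and $R_q(V)$ is constant. Suppose now that $V$ has more than $k$ non-zero vectors. After renumbering, $v_1\neq0$ and $v_2,\ldots,v_n$ span $\rl^k$. Fix $1\le q<q'<\infty$ and let $\M_1,\ldots,\M_n$ be independent copies of $\M_{q,q'}$.

We claim that \eqref{Jensen} is then strict for every $w$. The function $w'\mapsto R_1(w'V)-Q_w(w')$ is continuous and non-negative, and $(w_1\M_1,\ldots,w_n\M_n)$ charges every non-empty open subset of $(0,\infty)^n$. Equality in \eqref{Jensen} would force this function to vanish identically. Then $t\mapsto R_1(tv_1,v_2,\ldots,v_n)$ would be affine on $(0,\infty)$. This is impossible: the latter function is unbounded, and it is constant for small $t$ because $tv_1$ then lies in $\conv\{\pm v_2,\ldots,\pm v_n\}$.

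We now integrate the strict inequality \eqref{Jensen} with respect to the law of $w=(\X_{q,1},\ldots,\X_{q,n})$. By Lemma \ref{Fact} and Theorem \ref{Rep}, we obtain $R_{q'}(V)>R_q(V)$. Thus $q\mapsto R_q(V)$ is increasing on $[1,\infty)$, and on $[1,\infty]$ by continuity.

For the last statement, take $v_i=P_He_i$. If only $k$ of these vectors are non-zero, then $H$ is orthogonal to $n-k$ of the $e_i$, so that it is a coordinate subspace. In all other cases $R_q(H)$ is increasing, and $R_2(H)=1$.
\qed

\begin{rem}
Lemma \ref{Minor} shows that $R_1(wV)$ is convex in each $w_i$ separately. This is a case of the theorem of Rogers and Shephard on linear parameter systems \cite{RS}. Radial triangulations are also the tool in the recent argument of Ivanov mentioned in the introduction.
\end{rem}

\subsection{Proof of Theorem \ref{Sums}}
Removing the indices such that $A_i=0$ does not change $A\,K(q)$, so we assume that there are none. The function \eqref{Block} is continuous in $q\in[1,\infty]$, and in $K_1,\ldots,K_n$ for the Hausdorff distance. Moreover, every convex body is a limit of bodies whose support function is smooth outside the origin, see Section 3.4 in \cite{S}. It is hence enough to compare two values $1<q<q'<\infty$ when each $h_i$ is $\mathcal C^2$ outside the origin, and to show that the inequality is strict if $N=m_1+\cdots+m_n>k$.

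Set $\varphi_i(r)=(\gamma_{m_i}(q)\,r)^q$ and $\tilde\varphi_i(r)=(\gamma_{m_i}(q')\,r)^{q'}$, and define
$$F(x)=\min_{Ay=x}\,\sum_{i=1}^n\varphi_i(\|y_i\|_i),\qquad\tilde F(x)=\min_{Ay=x}\,\sum_{i=1}^n\tilde\varphi_i(\|y_i\|_i).$$
These are the $q$-th power of the gauge of $A\,K(q)$ and the $q'$-th power of the gauge of $A\,K(q')$. By \eqref{Gauge}, we have to show that $\int e^{-\tilde F}\ge\int e^{-F}$.

Let $\rho_i=(\varphi_i')^{-1}$, and let $\tau_i$ be the map of Lemma \ref{Contr} for $m=m_i$, with $\tau_i(0)=0$. We use the notation of Lemma A. Let $T$ be the map associated to the functions $\rho_i$, and $\tilde T$ the map associated to the functions $\tau_i\circ\rho_i$. For $u\in\mathcal O$, writing $r_i=\rho_i(h_i(A_i^*u))$, we have
$$T(u)=\sum_{i=1}^nr_i\,A_i\nabla h_i(A_i^*u),\qquad\tilde T(u)=\sum_{i=1}^n\tau_i(r_i)\,A_i\nabla h_i(A_i^*u).$$
Lemma A (b) gives the first of the following relations. The second one follows from the definition of $\tilde F$, because $\|\nabla h_i\|_i=1$:
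\begin{equation}\label{Pot}
F(T(u))\;=\;\sum_{i=1}^n\varphi_i(r_i),\qquad\tilde F(\tilde T(u))\;\le\;\sum_{i=1}^n\tilde\varphi_i(\tau_i(r_i)).
\end{equation}

We next compare the Jacobians. With $h_i$ and its derivatives evaluated at $A_i^*u$, formula \eqref{DT} reads
\begin{align*}
DT(u)&\;=\;\sum_{i=1}^nA_i\big(r_i\,\nabla^2h_i+\rho_i'(h_i)\,\nabla h_i\otimes\nabla h_i\big)A_i^*,\\
D\tilde T(u)&\;=\;\sum_{i=1}^nA_i\Big(\frac{\tau_i(r_i)}{r_i}\,r_i\,\nabla^2h_i+\tau_i'(r_i)\,\rho_i'(h_i)\,\nabla h_i\otimes\nabla h_i\Big)A_i^*.
\end{align*}
Since $h_i$ is convex and homogeneous of degree one, the matrix $\nabla^2h_i$ is positive semi-definite with rank at most $m_i-1$. It is therefore a sum of $m_i-1$ matrices of the form $b\otimes b$. Consequently, there exist $b_1,\ldots,b_N\in\rl^k$ such that
$$DT(u)\;=\;\sum_{j=1}^Nb_j\otimes b_j\qquad\mbox{and}\qquad D\tilde T(u)\;=\;\sum_{j=1}^N\lambda_j\,b_j\otimes b_j.$$
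Here the list $\lambda_1,\ldots,\lambda_N$ contains, for each $i$, the number $\tau_i(r_i)/r_i$ repeated $m_i-1$ times and the number $\tau_i'(r_i)$ once. By Lemma \ref{Contr}, all $\lambda_j$ lie in $(0,1)$. The Cauchy--Binet formula then implies
\begin{equation}\label{Jac}
\det D\tilde T(u)\;=\;\sum_{\#J=k}\Big(\prod_{j\in J}\lambda_j\Big)\det(b_j,\,j\in J)^2\;\ge\;\Big(\prod_{j=1}^N\lambda_j\Big)\det DT(u),
\end{equation}
with a strict inequality if $N>k$ and $\det DT(u)>0$. On the other hand, \eqref{Transp} and \eqref{Pot} show that
$$\prod_{j=1}^N\lambda_j\;=\;\exp\Big\{\sum_{i=1}^n\big(\tilde\varphi_i(\tau_i(r_i))-\varphi_i(r_i)\big)\Big\}\;\ge\;e^{\tilde F(\tilde T(u))-F(T(u))}.$$
Combining this with \eqref{Jac} and applying Lemma A (a) to both maps, we get
$$\int_{\rl^k}e^{-\tilde F}\;=\;\int_{\mathcal O}e^{-\tilde F\circ\tilde T}\det D\tilde T\;\ge\;\int_{\mathcal O}e^{-F\circ T}\det DT\;=\;\int_{\rl^k}e^{-F}.$$
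The last integral is positive and finite, so that $\det DT>0$ on a set of positive measure. The inequality is hence strict when $N>k$.
\qed

\begin{rem}
(a) Parametrizing $\rl^k$ by the gradient of a sum of convex functions is the device of Barthe's proof of the reverse Brascamp--Lieb inequality \cite{B98}. Contracting transport maps have been used for Vaaler-type bounds on sections, see \cite{AHK}.

(b) For $m_i=1$, the above gives a second proof of Theorem \ref{Mono}. It rests on the same stable factorization, through the dispersive order instead of the convex order.
\end{rem}

We finish with the case of Euclidean blocks. Let $B_q^n(m)\subset\rl^{nm}$ be the $\ell_q$-sum of $n$ copies of $B_2^m$. For $m=2$ this is the unit ball of $\ell_q^n$ over $\CC$, and for $m=4$ over the quaternions.

\begin{coro}\label{Comp}
Let $H\subset\rl^{nm}$ be a subspace of dimension $km$, which is not the sum of $k$ of the $n$ blocks. Then
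$$q\;\mapsto\;\frac{\vol(P_HB_q^n(m))}{\vol(B_q^k(m))}$$
is increasing on $[1,\infty]$. In particular, this ratio is smaller than one for $q<2$ and larger than one for $q>2$.
\end{coro}

\begin{proof}
We apply Theorem \ref{Sums} to $A=P_H$ and $K_i=B_2^m$, so that $K(q)=\gamma_m(q)^{-1}B_q^n(m)$. By assumption, more than $k$ blocks are not orthogonal to $H$. By \eqref{Gauge}, one has
$$\vol(B_q^k(m))\;=\;\frac{\gamma_m(q)^{km}\,\vol(B_2^m)^k}{\Ga(1+km/q)},$$
so that the above ratio is a constant multiple of \eqref{Block}. It equals one at $q=2$.
\end{proof}

\section{Further properties}

\subsection{Dimension-free bounds}
Theorem \ref{Rep} allows one to change the exponent in a single coordinate, and this leads to a quantitative version of the comparison with $q=2$. For $q\in[1,\infty)$ and $\theta\in[0,1]$, set
$$\Lambda_q(\theta)\;=\;\esp\Big[\max\big\{\sqrt{1-\theta^2}\;\X_2',\;\theta\,\X_q\big\}\Big],$$
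where $\X_2'$ is a copy of $\X_2$ independent of $\X_q$.

\begin{prop}\label{Stab}
For every non-zero subspace $H\subset\rl^n$ and every $i\le n$, one has
$$R_q(H)\le\Lambda_q(\|P_He_i\|_2)\;\;\mbox{if $1\le q\le2$,}\qquad R_q(H)\ge\Lambda_q(\|P_He_i\|_2)\;\;\mbox{if $2\le q<\infty$.}$$
Moreover, for $\theta\in(0,1)$ one has $\Lambda_q(\theta)<1$ if $q<2$ and $\Lambda_q(\theta)>1$ if $q>2$.
\end{prop}

\begin{proof}
We may take $i=1$. Let $v_j=P_He_j$ and $\theta=\|v_1\|_2$, and introduce for $t>0$
$$\psi(t)=\esp\big[R_1(tv_1,\X_{2,2}\,v_2,\ldots,\X_{2,n}\,v_n)\big],\qquad\psi_0(t)=\esp\big[\max\{\sqrt{1-\theta^2}\;\X_2',\,\theta t\}\big].$$
Since $\sum_jv_j\otimes v_j$ is the identity of $H$, Theorem \ref{Rep} and \eqref{R12} give
$$\esp[\psi(s\X_2)]\;=\;R_2(sv_1,v_2,\ldots,v_n)\;=\;\sqrt{1-\theta^2+s^2\theta^2}\;=\;\esp[\psi_0(s\X_2)]$$
for every $s>0$, the last equality being max-stability. The function $\psi$ is non-decreasing, hence finite by this formula. It is convex by Lemma \ref{Minor}, hence continuous. Since $\X_2=(\pi\bL)^{-1/2}$, we have
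$$\esp[\psi(s\X_2)]\;=\;s^2\int_0^\infty\psi\big((\pi x)^{-1/2}\big)\,e^{-s^2x}\,dx,$$
and similarly for $\psi_0$. The injectivity of the Laplace transform yields $\psi=\psi_0$, so that $\esp[\psi(\X_q)]=\Lambda_q(\theta)$.

We now use Theorem \ref{Rep}, Lemma \ref{Fact} in the coordinates $2,\ldots,n$, and \eqref{Jensen} with $\M_1=1$. This gives $R_q(H)\le\esp[\psi(\X_q)]$ for $q\le2$, and the reverse inequality for $q\ge2$.

Finally, $\psi_0$ is strictly convex for $\theta\in(0,1)$ because $\X_2'$ has a positive density. Lemma \ref{Fact} then shows that $\Lambda_q(\theta)$ is increasing in $q$, and we have $\Lambda_2(\theta)=1$.
\end{proof}

\begin{rem}
(a) The function $\Lambda_q$ is continuous and depends neither on $n$ nor on $k$. Hence, for a fixed finite $q\neq2$, if $R_q(H)$ is close to one then each $e_i$ is close either to $H$ or to $H^\perp$, uniformly in the dimensions.

(b) The bound for the cross-polytope is explicit. A direct integration gives
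$$\Lambda_1(\theta)\;=\;\theta\,e^{-x^2}+\sqrt{1-\theta^2}\,\erf(x)\qquad\mbox{with}\qquad x=\frac{\sqrt{1-\theta^2}}{\sqrt\pi\,\theta}\cdot$$
\end{rem}

\subsection{A determinantal formula for $q>2$}
For $q>2$, the random polytopes of Theorem \ref{Rep} can be replaced by random ellipsoids. The following formula is a counterpart of the one given in \cite{NT2} for the sections of the cross-polytope.

\begin{prop}
Let $q\in(2,\infty)$ and let $\Z_{p/2,1},\ldots,\Z_{p/2,n}$ be independent copies of $\Z_{p/2}$. For every family $V$ spanning $\rl^k$, one has
$$R_q(V)\;=\;\Big(\frac{\sqrt\pi}{\Ga(1/q)}\Big)^k\;\esp\Big[\Big(\det\sum_{i=1}^n\Z_{p/2,i}\,v_i\otimes v_i\Big)^{1/2}\Big].$$
\end{prop}

\begin{proof}
By Lemma \ref{Fact}, we have $\X_q\elaw\X_2\times\M$ with $\M=\sqrt{\pi\,\Z_{p/2}}\,/\,\Ga(1/q)$. We apply Theorem \ref{Rep} with the exponent $q$, and then with the exponent $2$ conditionally on the factors $\M_i$. This gives $R_q(V)=\esp[R_2(\M_1v_1,\ldots,\M_nv_n)]$, and we conclude by \eqref{R12}.
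\end{proof}

\subsection{On the log-convexity under diagonal dilations}
Our last result is due to Saroglou \cite{Sa} for $q=1$. For $q=2$ and $q=\infty$ it follows from the Cauchy--Binet formula and from the formula for the volume of a zonotope, respectively. It may be compared with the log-concavity of the sections of the cross-polytope proved in \cite{NT2}.

\begin{prop}
For every $q\in[1,\infty]$ and every family $V$ spanning $\rl^k$, the function
$$(t_1,\ldots,t_n)\;\mapsto\;\vol\big(C_q(e^{t_1}v_1,\ldots,e^{t_n}v_n)\big)$$
is log-convex on $\rl^n$.
\end{prop}

\begin{proof}
For $q=1$, Lemma \ref{Minor} shows that this function is a supremum of non-negative combinations of exponentials of linear forms. It is therefore log-convex. For $q\in(1,\infty)$, Theorem \ref{Rep} writes it as a mixture of such functions, and we apply H\"older's inequality. The case $q=\infty$ follows by continuity.
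\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A.1. Gauges and a change of variable}
If $C\subset\rl^k$ is a convex body having the origin as an interior point, with gauge $\|\cdot\|_C$, then integrating over level sets gives
\begin{equation}\label{Gauge}
\int_{\rl^k}e^{-\|x\|_C^q}\,dx\;=\;\Ga(1+k/q)\,\vol(C),\qquad q\in[1,\infty).
\end{equation}

Let $K_i$, $h_i$ and $A$ be as in Theorem \ref{Sums}. Suppose that each $h_i$ is $\mathcal C^2$ outside the origin, and that each $A_i$ is non-zero, with adjoint $A_i^*$. Recall that for $z\neq0$ one has $\|\nabla h_i(z)\|_i=1$ and $\langle z,\nabla h_i(z)\rangle=h_i(z)$. Let $\rho_1,\ldots,\rho_n$ be increasing bijections of $[0,\infty)$ which are $\mathcal C^1$ on $(0,\infty)$. For $u\in\rl^k$ we set
$$r_i(u)=\rho_i(h_i(A_i^*u)),\qquad T(u)=\sum_{i=1}^nr_i(u)\,A_i\nabla h_i(A_i^*u),$$
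the $i$-th term being zero when $A_i^*u=0$. On the open set $\mathcal O=\{u:\,A_i^*u\neq0\mbox{ for all }i\}$, which has full measure, the map $T$ is $\mathcal C^1$ and
\begin{equation}\label{DT}
DT\;=\;\sum_{i=1}^nA_i\big(\rho_i(h_i)\,\nabla^2h_i+\rho_i'(h_i)\,\nabla h_i\otimes\nabla h_i\big)A_i^*.
\end{equation}

\begin{lemA}
{\rm (a)} For every measurable $g:\rl^k\to[0,\infty)$, one has
$$\int_{\rl^k}g(x)\,dx\;=\;\int_{\mathcal O}g(T(u))\,\det DT(u)\,du.$$
{\rm (b)} Suppose that $\rho_i=(\varphi_i')^{-1}$, where $\varphi_i(r)=c_ir^q$ with $c_i>0$ and $q>1$. Then for every $u\in\rl^k$,
$$\min_{Ay=T(u)}\,\sum_{i=1}^n\varphi_i(\|y_i\|_i)\;=\;\sum_{i=1}^n\varphi_i(r_i(u)).$$
\end{lemA}

\begin{proof}
(a) The map $T$ is the gradient of the convex and differentiable function
$$\Theta(u)\;=\;\sum_{i=1}^n\int_0^{h_i(A_i^*u)}\rho_i(t)\,dt.$$
Since $A$ is onto, $\max_ih_i(A_i^*u)\ge c\,\|u\|_2$ for some $c>0$. Hence $\Theta$ grows superlinearly, and $T$ is onto $\rl^k$.

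The complement of $\mathcal O$ is the union, over the non-empty subsets $E\subset\{1,\ldots,n\}$, of the sets
$$\mathcal O_E\;=\;\{u:\;A_i^*u=0\mbox{ if and only if }i\in E\}.$$
Each $\mathcal O_E$ is a relatively open subset of a proper subspace, and the restriction of $T$ to it is $\mathcal C^1$. Hence $T(\mathcal O_E)$ is a null set. By Sard's theorem, the image of $\{u\in\mathcal O:\,\det DT(u)=0\}$ is a null set as well.

Let $\mathcal O_+=\{u\in\mathcal O:\,\det DT(u)>0\}$. If $u\in\mathcal O_+$ and $T(u)=T(u')$, then $\Theta$ is affine on the segment $[u,u']$. This forces $u'=u$, because $DT(u)$ is positive definite. Thus $T$ is a diffeomorphism from $\mathcal O_+$ onto a set of full measure, and the formula follows.

(b) Write $z_i=A_i^*u$ and $r_i=r_i(u)$. For every $y_i\in\rl^{m_i}$ we have
$$\varphi_i(\|y_i\|_i)-\langle z_i,y_i\rangle\;\ge\;\varphi_i(\|y_i\|_i)-h_i(z_i)\|y_i\|_i\;\ge\;\varphi_i(r_i)-h_i(z_i)\,r_i.$$
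Equality holds for $y_i=r_i\nabla h_i(z_i)$, understood as zero when $z_i=0$, and this choice satisfies $Ay=T(u)$. It remains to sum over $i$, since $\sum_i\langle z_i,y_i\rangle=\langle u,T(u)\rangle$ is constant on $\{Ay=T(u)\}$.
\end{proof}

\subsection*{A.2. Positive stable variables}
For $\beta\in(0,1)$, the variable $\Z_\beta$ is defined by $\esp[e^{-x\Z_\beta}]=e^{-x^\beta}$ for $x\ge0$. It has a positive density on $(0,\infty)$, see \cite{Z}. The definition can be read as $\pb[\bL/\Z_\beta>x]=\pb[\bL^{1/\beta}>x]$, which is the Shanbhag--Sreehari identity
\begin{equation}\label{ShS}
\bL\;\elaw\;\bL^\beta\times\Z_\beta^{-\beta}.
\end{equation}
Taking moments of order $t/\beta$ gives
\begin{equation}\label{Mom}
\esp[\Z_\beta^{-t}]\;=\;\frac{\Ga(1+t/\beta)}{\Ga(1+t)},\qquad t>-\beta.
\end{equation}

\begin{thebibliography}{99}

\bibitem{AHK} A.~Akopyan, A.~Hubard and R.~Karasev. Lower and upper bounds for the waists of different spaces. {\em Topol. Methods Nonlinear Anal.} {\bf 53}, 2019.

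\bibitem{B98} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. {\em Invent. Math.} {\bf 134}, 335--361, 1998.

\bibitem{B01} F.~Barthe. Extremal properties of central half-spaces for product measures. {\em J. Funct. Anal.} {\bf 182}, 81--107, 2001.

\bibitem{BN} F.~Barthe and A.~Naor. Hyperplane projections of the unit ball of $\ell_p^n$. {\em Discrete Comput. Geom.} {\bf 27}, 215--226, 2002.

\bibitem{BSV} L.~Boudabsa, T.~Simon and P.~Vallois. Fractional extreme distributions. arXiv preprint, August 2019.

\bibitem{CG} S.~Campi and P.~Gronchi. Volume inequalities for $L_p$-zonotopes. {\em Mathematika} {\bf 53}, 71--80, 2006.

\bibitem{I} G.~Ivanov. On the volume of projections of the cross-polytope. {\em Discrete Math.} {\bf 344}, 2021.

\bibitem{KMTT} Z.~Kabluchko, A.~Marynych, D.~Temesvari and C.~Th\"ale. Cones generated by random points on half-spheres and convex hulls of Poisson point processes. {\em Probab. Theory Related Fields} {\bf 175}, 1021--1061, 2019.

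\bibitem{LT} T.~Lewis and J.~W.~Thompson. Dispersive distributions, and the connection between dispersivity and strong unimodality. {\em J. Appl. Probab.} {\bf 18}, 76--90, 1981.

\bibitem{MP} M.~Meyer and A.~Pajor. Sections of the unit ball of $\ell_p^n$. {\em J. Funct. Anal.} {\bf 80}, 109--123, 1988.

\bibitem{M} I.~Molchanov. Convex geometry of max-stable distributions. {\em Extremes} {\bf 11}, 235--259, 2008.

\bibitem{NT2} P.~Nayar and T.~Tkocz. On a convexity property of sections of the cross-polytope. {\em Proc. Amer. Math. Soc.} {\bf 148}, 1271--1278, 2020.

\bibitem{NT} P.~Nayar and T.~Tkocz. Extremal sections and projections of certain convex bodies: a survey. In: {\em Harmonic Analysis and Convexity.} De Gruyter, Berlin, 2023.

\bibitem{RS} C.~A.~Rogers and G.~C.~Shephard. Some extremal problems for convex bodies. {\em Mathematika} {\bf 5}, 93--102, 1958.

\bibitem{Sa} C.~Saroglou. More on logarithmic sums of convex bodies. {\em Mathematika} {\bf 62}, 818--841, 2016.

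\bibitem{S} R.~Schneider. {\em Convex Bodies: The Brunn--Minkowski Theory.} Second edition. Cambridge University Press, 2014.

\bibitem{SS} D.~N.~Shanbhag and M.~Sreehari. On certain self-decomposable distributions. {\em Z. Wahrsch. Verw. Gebiete} {\bf 38}, 217--222, 1977.

\bibitem{V} J.~D.~Vaaler. A geometric inequality with applications to linear forms. {\em Pacific J. Math.} {\bf 83}, 543--553, 1979.

\bibitem{Z} V.~M.~Zolotarev. {\em One-dimensional Stable Distributions.} American Mathematical Society, Providence, 1986.

\end{thebibliography}

\end{document}
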